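\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Convex free boundary hypersurfaces without flows]{A flow-free proof of the Lambert--Scheuer inequality for convex free boundary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use parallel hypersurfaces to give a short proof of the inequality of Lambert and Scheuer, and of its equality case, for the Willmore energy of convex hypersurfaces of dimension $n\geq 3$ with free boundary on the unit sphere.
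\end{abstract}

\maketitle

\section{Introduction}

In \cite{LS17} Lambert and Scheuer studied smooth embeddings
\begin{equation}
X\colon\Di\to\R^{n+1}
\end{equation}
of the closed $n$-dimensional disk, whose image $M$ is \emph{perpendicular to the sphere from the inside}. If $N$ is a unit normal of $M$ and $\mu$ is the outward unit conormal of $\del M$, this means that
\begin{equation}\label{bc}
|X|=1,\qquad \ip{X}{N}=0,\qquad \mu=X\qquad\text{along }\del M.
\end{equation}
They deduced the following theorem from their convergence result for the inverse mean curvature flow of strictly convex hypersurfaces, \cite{LS16}. To reach weakly convex hypersurfaces and the equality case, they also needed an approximation by the free boundary mean curvature flow. Our purpose is to give a direct proof, which uses no curvature flow and no approximation.

\begin{thm}[Lambert--Scheuer]\label{main}
For $n\geq 3$, every smoothly embedded convex $n$-disk $M\subset\R^{n+1}$ which is perpendicular to $\Sp^n$ from the inside satisfies
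\begin{equation}\label{main1}
\frac12|M|^{\frac{2-n}{n}}\int_M H^2+\omega_n^{\frac{2-n}{n}}|\del M|\geq\omega_n^{\frac{2-n}{n}}|\Sp^{n-1}|.
\end{equation}
Equality occurs exactly when $M$ is the unit disk of a hyperplane through the origin.
\end{thm}

Here $\omega_n$ is the volume of the unit ball of $\R^n$, so that $|\Sp^{n-1}|=n\omega_n$. We write $A$ for the Weingarten map, defined by $dN=dX\circ A$, and also for the second fundamental form. Its eigenvalues are $\kappa_1,\dots,\kappa_n$, and $H=\tr A$. \emph{Convex} only means that $A\geq0$ everywhere. Such an $M$ is known to be convex in the global sense, cf.~\cite{GX}, but we will not need this.

We derive Theorem~\ref{main} from an inequality of Minkowski type, for which we know of no earlier reference.

\begin{thm}\label{mink}
Let $M$ be as in Theorem~\ref{main} and put $k=\frac{1}{n|M|}\int_MH$. Then
\begin{equation}\label{mink1}
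|M|^{\frac2n}\,(1+k^2)\geq\omega_n^{\frac2n}.
\end{equation}
\end{thm}

The idea is that the parallel hypersurface $M_t$ at distance $t\geq0$ has its boundary on the sphere of radius $\sqrt{1+t^2}$. For a suitable $t$ it bisects the ball of this radius, so its area is at least $\omega_n(1+t^2)^{n/2}$. On the other hand its area is at most $|M|(1+kt)^n$. Beyond standard calculus, the proof relies on three classical facts, which are stated where they are used: the solvability of the linear Neumann problem, Reilly's formula and the isoperimetric inequality on the sphere.

For surfaces, Volkmann \cite{Vol} proved \eqref{main1} with the factor $1/4$ in place of $1/2$ and without convexity. Minimal submanifolds of any dimension were treated by Brendle \cite{Bre}. Quermassintegral inequalities in the ball were later obtained in \cite{SWX,PY,PS}, in each case by curvature flows. Two earlier works are closest to our method. The first is Santal\'o's proof of the Minkowski inequality for closed convex surfaces in $\Sp^3$, see Nat\'ario's account in \cite[Sec.~4]{Nat}, which applies the isoperimetric inequality to a bisecting parallel surface. The second is the paper of Chen, Hu and Li \cite{CHL}, who proved the estimate \eqref{schur} below for free boundary hypersurfaces, following De Lellis--Topping \cite{DT} and Perez \cite{Per}. They combined it with known results to obtain inequalities involving $\int_MH$ for $n=2,3$. We use this estimate on all the $M_t$, and we include its proof.

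\section{The area of parallel hypersurfaces}

From now on $M$ is as in Theorem~\ref{main}. For $t\geq0$ put
\begin{equation}
X_t=X+tN,\qquad\text{so that}\qquad dX_t=dX\circ(\id+tA).
\end{equation}
Thus $X_t$ is an immersion with normal $N$. We call the immersed hypersurface $M_t$. It has the same principal directions as $M$, and its principal curvatures are $\kappa_i/(1+t\kappa_i)\geq0$. By the Gauss equation its Ricci curvature is non-negative.

Differentiating $\ip XN=0$ along the boundary gives $A(\mu,v)=0$ for all $v$ tangent to $\del M$. Hence $\id+tA$ preserves the tangent spaces of $\del M$ and multiplies $\mu$ by a positive number. It follows that the outward unit conormal of $M_t$ is still the vector $X$, which we keep calling $\mu$, and that it is a principal direction of $M_t$. The second fundamental form of $\del M_t$ in $M_t$ is therefore
\begin{equation}
\II_t(v,v)=\ip{dX(v)}{dX_t(v)}=|dX(v)|^2+tA(v,v)\geq0,
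\end{equation}
and in particular $\tr\II_0=n-1$.

For a symmetric $2$-tensor $S$ set $q(S)=(\tr S)^2-|S|^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
q(S)\leq\frac{n-1}{n}(\tr S)^2.
\end{equation}
Given a smooth function $f$ and a constant $c$ with $\int_{M_t}f=c\,|\del M_t|$, the Neumann problem
\begin{equation}\label{neumann}
\Delta\phi=f\quad\text{in }M_t,\qquad \del_\mu\phi=c\quad\text{on }\del M_t
\end{equation}
has a smooth solution. Since $c$ is constant, Reilly's formula \cite{Rei} takes the form
\[
\int_{M_t}q(\nabla^2\phi)=\int_{M_t}\Ric(\nabla\phi,\nabla\phi)+\int_{\del M_t}\left(\II_t(\nabla^{\del}\phi,\nabla^{\del}\phi)+c^2\tr\II_t\right),
\]
where $\nabla^\del$ is the gradient on the boundary. Consequently
\begin{equation}\label{reilly}
\int_{M_t}q(\nabla^2\phi)\geq c^2\int_{\del M_t}\tr\II_t.
\end{equation}
We apply this twice. The first application is a special case of an inequality of Ros, \cite{Ros}.

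\begin{lemma}\label{ros}
We have $|\del M|\geq n|M|$.
\end{lemma}

\begin{proof}
Solve \eqref{neumann} with $t=0$, $f=|\del M|/|M|$ and $c=1$. By \eqref{cs} and \eqref{reilly},
\[
\frac{n-1}{n}\,\frac{|\del M|^2}{|M|}\geq\int_Mq(\nabla^2\phi)\geq(n-1)|\del M|.\qedhere
\]
\end{proof}

The second application bounds the area of $M_t$ from above.

\begin{lemma}\label{upper}
For all $t\geq0$ we have $|M_t|\leq|M|(1+kt)^n$.
\end{lemma}

\begin{proof}
Let $V(t)=|M_t|=\int_M\prod_i(1+t\kappa_i)$. Fix $t$, and within this proof let $g$, $A$ and $H$ refer to $M_t$. Differentiating the product gives
\[
V'=\int_{M_t}H,\qquad V''=\int_{M_t}q(A).
\]
Solve \eqref{neumann} with $f=H-V'/V$ and $c=0$. The tensor $Hg-A$ is divergence free by the Codazzi equation. On the boundary $(Hg-A)(\mu,\nabla\phi)=0$, because $\mu$ is a principal direction and $\del_\mu\phi=0$. Hence the middle term in
\[
q(A-\nabla^2\phi)=q(A)-2\ip{Hg-A}{\nabla^2\phi}+q(\nabla^2\phi)
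\]
has integral zero, while the last term has non-negative integral by \eqref{reilly}. As $\tr(A-\nabla^2\phi)=V'/V$, we obtain from \eqref{cs} that
\begin{equation}\label{schur}
V''=\int_{M_t}q(A)\leq\int_{M_t}q(A-\nabla^2\phi)\leq\frac{n-1}{n}\,\frac{(V')^2}{V}.
\end{equation}
This says that $V^{1/n}$ is concave. So it lies below its tangent line at $t=0$, which is $|M|^{1/n}(1+kt)$.
\end{proof}

\section{Bisection of a ball by a parallel hypersurface}

To bound $|M_t|$ from below we compare the $M_t$ with the level sets of the $1$-Lipschitz function
\begin{equation}
d(z)=\max_{x\in\Di}\ip{z-X(x)}{N(x)},\qquad z\in\R^{n+1}.
\end{equation}

\begin{lemma}\label{cover}
If $|z|^2<1+d(z)^2$, then $z=X(x)+d(z)N(x)$ for some $x\in\Di$.
\end{lemma}

\begin{proof}
Among the points at which $u=\ip{z-X}{N}$ attains its maximum $d(z)$, choose a point $x$ which minimizes $|z-X|$. Let $W$ be the tangential part of $z-X$, a smooth vector field on $M$. We have to show that $W(x)=0$, so suppose otherwise.

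If $x\in\del\Di$, then $X$ and $N$ are orthonormal at $x$ and $\ip zN=d(z)$. Thus $\ip zX^2\leq|z|^2-d(z)^2<1$, and so $\ip W\mu=\ip zX-1<0$ at $x$. Hence the integral curve of $W$ starting at $x$ exists for a short positive time, whether or not $x$ is a boundary point. Along this curve
\[
\dot u=A(W,W)\geq0,\qquad \left(|z-X|^2\right)^{\textstyle\cdot}=-2|W|^2<0.
\]
So $u$ stays maximal while $|z-X|$ decreases, contrary to the choice of $x$.
\end{proof}

Let $B_R\subset\R^{n+1}$ be the open ball of radius $R$ about the origin. The next lemma expresses the classical fact that an equatorial disk is the smallest hypersurface which bisects $B_R$, cf.~\cite{BS}. We derive it with the projection used by Akopyan and Karasev in \cite{AK}. The input is the isoperimetric inequality of L\'evy and Schmidt, cf.~\cite{FLM}: if a closed subset of a round sphere has half of the total measure, then its geodesic $\epsilon$-neighborhood has at least the measure of the $\epsilon$-neighborhood of a hemisphere.

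\begin{lemma}\label{half}
Let $f\colon\R^{n+1}\to\R$ be $1$-Lipschitz and suppose that $\{f\leq t\}$ occupies exactly half of the volume of $B_R$. Then, as $\epsilon\downarrow0$,
\begin{equation}\label{half1}
\vol\left(B_R\cap\{t<f\leq t+\epsilon\}\right)\geq\omega_nR^n\epsilon+o(\epsilon).
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\bar B_R$ from the sphere of radius $R$ in $\R^{n+1}\times\R^2$. In the parametrization $(z,\sqrt{R^2-|z|^2}\,e^{i\theta})$ the area element of this sphere is $R\,dz\,d\theta$, so $P$ carries normalized area to normalized volume. Hence $\{f\circ P\leq t\}$ has half of the measure of the sphere. Its $\epsilon$-neighborhood is contained in $\{f\circ P\leq t+\epsilon\}$. For small $\epsilon$ the latter set therefore has at least the measure of the cap $\{z_1\leq R\sin(\epsilon/R)\}$. Projecting and subtracting half of the volume of $B_R$, we see that the left hand side of \eqref{half1} is at least
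\[
\vol\left(B_R\cap\{0<z_1\leq R\sin(\epsilon/R)\}\right)=\omega_nR^n\epsilon+o(\epsilon).\qedhere
\]
\end{proof}

It remains to select the right parallel hypersurface.

\begin{proof}[Proof of Theorem~\ref{mink}]
For $t\geq0$ put $R(t)=\sqrt{1+t^2}$, and let $m(t)$ be the fraction of the volume of $B_{R(t)}$ on which $d\leq t$. By Lemma~\ref{cover} the set $B_{R(t)}\cap\{d=t\}$ lies in $X_t(\Di)$ and so has volume zero. Hence $m$ is continuous, by dominated convergence. For any fixed $x_0\in\del\Di$ we have
\[
\ip{z}{N(x_0)}\leq d(z)\leq|z|+\max_{\Di}|X|.
\]
The first inequality gives $m(0)\leq1/2$, and the second gives $m(t)\to1$ as $t\to\infty$. Thus we can fix $t\geq0$ with $m(t)=1/2$. Write $R=R(t)$.

By Lemma~\ref{cover} the set $B_R\cap\{t<d\leq t+\epsilon\}$ is contained in the image of $\Di\times[t,t+\epsilon]$ under the map $(x,s)\mapsto X(x)+sN(x)$. The Jacobian of this map is $\prod_i(1+s\kappa_i)$, so the set has volume at most $\int_t^{t+\epsilon}|M_s|\,ds$. Lemma~\ref{half} with $f=d$ now yields $|M_t|\geq\omega_nR^n$. Together with Lemma~\ref{upper} and the Cauchy--Schwarz inequality this gives
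\[
\omega_n(1+t^2)^{\frac n2}\leq|M_t|\leq|M|(1+kt)^n\leq|M|(1+k^2)^{\frac n2}(1+t^2)^{\frac n2},
\]
and \eqref{mink1} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Put $a=|M|/\omega_n>0$. The right hand side of \eqref{main1} equals $n\omega_n^{2/n}$. By the Cauchy--Schwarz inequality and Theorem~\ref{mink},
\begin{equation}\label{first}
\frac12|M|^{\frac{2-n}{n}}\int_MH^2\geq\frac{n^2}{2}|M|^{\frac2n}k^2\geq n\omega_n^{\frac2n}\cdot\frac n2\left(1-a^{\frac2n}\right),
\end{equation}
and by Lemma~\ref{ros},
\begin{equation}\label{second}
\omega_n^{\frac{2-n}{n}}|\del M|\geq n\omega_n^{\frac2n}\cdot a.
\end{equation}
Since $n\geq3$, the function $a\mapsto a^{2/n}$ is strictly concave. Comparison with its tangent line at $a=1$ gives
\begin{equation}
\frac n2\left(1-a^{\frac2n}\right)+a\geq1,
\end{equation}
with equality only for $a=1$. Adding \eqref{first} and \eqref{second} proves \eqref{main1}.

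Suppose that \eqref{main1} is an equality. Then $a=1$, so by \eqref{second} the boundary term alone is at least the right hand side of \eqref{main1}. Hence $H=0$, and $A=0$ by convexity. Thus $N$ is constant, and so is $\ip XN$, which vanishes on $\del M$. Therefore $M$ is a compact domain in the hyperplane $N^\perp$ with boundary on the unit sphere, that is, the unit disk of $N^\perp$. Conversely, such a disk has $H=0$ and $|\del M|=|\Sp^{n-1}|$, so it gives equality. \qed

\end{document}
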